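\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Spatial regularity and the threshold for Landau damping]{Spatial regularity and the threshold for Landau damping in the weakly collisional Vlasov-Poisson-Fokker-Planck system}
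\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perturbations of the Maxwellian for the Vlasov-Poisson-Fokker-Planck system on $\T^d$ with a small collision frequency $\nu$. The data have Gevrey index $1/r$ in position and $1/s$ in velocity. For $r=s<\frac13$, data of size $\nu^{\frac{1-3s}{3-3s}}$ are known to be stable. We show that this is the exact threshold for every $r<\frac12$, even with only Sobolev regularity in position, and that the exact threshold gains a power of $|\log\nu|$ at $r=\frac12$. For $r>\frac12$ we prove stability with a strictly smaller exponent, which is optimal at least when $d\ge2$, $r<1$ and $s<\frac17$. We also determine how much Sobolev noise can be added to a Gevrey perturbation of fixed size. For analytic perturbations the logarithm of the critical amplitude is of order $-\nu^{-1/7}$. These results rest on a two-sided criterion for arbitrary concave Fourier weights.
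\end{abstract}

\maketitle

\section{Introduction}

We consider the Vlasov-Poisson-Fokker-Planck system on $\T^d_x\times\R^d_v$, where $\T=\R/2\pi\Z$:
\begin{equation}\label{VPF}
\left\{\begin{aligned}
&\pa_tF+v\cdot\na_xF+E\cdot\na_vF=\nu\big(\Delta_vF+\na_v\cdot(vF)\big),\\
&E=\na_x\Delta_x^{-1}(\varrho-\varrho_0),\qquad \varrho=\int_{\R^d}F\,dv.
\end{aligned}\right.
\end{equation}
Here $F$ is the electron distribution, $E$ is its electric field, $\varrho_0$ is the mean of $\varrho$, and $0<\nu\ll1$ is the collision frequency. We keep the normalization of \cite{Luo}, in which the total mass is one. The equilibrium is then
\[\mu(v)=\varrho_0(2\pi)^{-d/2}e^{-|v|^2/2},\qquad \varrho_0=(2\pi)^{-d}.\]
We ask how large a perturbation of $\mu$ of given regularity may be if Landau damping is to hold uniformly in $\nu$.

\subsection{Background and review of earlier work}
For $\nu=0$, Mouhot and Villani \cite{MV} proved nonlinear Landau damping for analytic and nearly analytic data. The theory now covers the Fourier weights $e^{\lambda|k,\xi|^s}$ with $s>\frac13$ \cite{BMM,GNR} and $s=\frac13$ \cite{IPWW}. The restriction on $s$ comes from chains of plasma echoes \cite{Becho,Zil}.

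Collisions cut these chains short. Sobolev data of size $\nu^{1/3}$ are stable for nonlinear Fokker-Planck collisions \cite{Bsup} and for Landau collisions \cite{CLT}. Close to $L^2$, the threshold for \eqref{VPF} is $\nu^{1/2}$ \cite{ZZlow}. Our starting point is the theorem of Luo \cite[Theorem 1.1]{Luo}. For \eqref{VPF} with the weight $e^{\lambda|k,\xi|^s}$, it gives Landau damping and enhanced dissipation for data of size $c$ if $s\ge\frac13$, and of size $c\nu^{\frac{1-3s}{3-3s}}$ if $s<\frac13$. Bedrossian, Zhao and Zi \cite{BZZ} obtained the same exponent, without the endpoint, for nonlinear Fokker-Planck collisions. They also asked for the largest $\nu$-dependent space in which data of a given size are stable. For data of fixed size, their heuristic suggests a weight that saturates at $\exp(C\nu^{-1/6})$.

In the opposite direction, Zhao and Zi \cite{ZZ} and Luo \cite{Luo2} showed that the Sobolev threshold $\nu^{1/3}$ is sharp up to logarithms. The paper \cite{Luo2} also proves norm inflation for Gevrey data of size $\nu^{\frac{1-3s}{3-2s}}$, which leaves a gap with \cite{Luo}.

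These Gevrey results use the same weight in $x$ and $v$. We separate the two variables, because they play different roles. Regularity in $v$ pays for the echo chains. Regularity in $x$ determines the frequency at which collisions cut them off.

\subsection{Notations}
We write $\wh h(k,\xi)=(2\pi)^{-d}\iint he^{-ik\cdot x-i\xi\cdot v}dxdv$, so that $\wh\mu(\xi)=\varrho_0e^{-|\xi|^2/2}$. The $x$-average of $h$ is $h_0$, and $h_{\neq}=h-h_0$. We set $\jp{k,\xi}=(1+|k|^2+|\xi|^2)^{1/2}$ and $\|h\|_{L^2_m}=\|\jp v^mh\|_{L^2}$.

A \emph{$\Lambda$-weight} is a continuous, concave, nondecreasing function $\om$ on $[0,\infty)$ with $\om(0)=0$ and $\Lambda^{-1}\le\om(1)\le\Lambda$. It may depend on $\nu$. We fix integers $m\ge\frac d2+2$ and $\sigma\ge d+20$, and define
\[\|h\|_{\om_x,\om_v}^2=\sum_{|\alpha|\le m}\sum_k\int\jp{k,\xi}^{2\sigma}e^{2\om_x(|k|)+2\om_v(|\xi|)}|\pa_\xi^\alpha\wh h(k,\xi)|^2d\xi.\]
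For $\om_x=\om_v=0$ this is the norm of $H^\sigma_m$. For $\om_x=\lambda z^r$ and $\om_v=\lambda z^s$ it is the norm of $\cG^{r,s}_\lambda$, with the convention $z^0=\min\{z,1\}$. Constants, including those implicit in $\ls$ and $\sim$, never depend on $\nu$, and $\nu$ is always small in terms of the fixed parameters. Initial perturbations are real and have total mass zero.

\subsection{Reformulation of the problem}
Let $F=\mu+h$, $\rho=\int h\,dv$ and $\cL h=-v\cdot\na_xh+\nu(\Delta_vh+\na_v\cdot(vh))$. Then
\begin{equation}\label{heq}
\pa_th=\cL h-\na_v\cdot\big(E(\mu+h)\big),\qquad E=\na_x\Delta_x^{-1}\rho .
\end{equation}
The diffusion recovers the $v$-derivative in the nonlinearity. So by standard arguments \eqref{heq} is locally well posed in $H^\sigma_m$, and the solution continues as long as $\sum_k|\wh\rho(t,k)|$ is bounded. In Fourier variables, $\wh\rho(t,k)=\wh h(t,k,0)$ and
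\begin{equation}\label{hF}
\big(\pa_t+(\nu\xi-k)\cdot\na_\xi+\nu|\xi|^2\big)\wh h(k,\xi)=-\wh\rho(k)\frac{k\cdot\xi}{|k|^2}\wh\mu(\xi)-\sum_{\ell\ne0}\wh\rho(\ell)\frac{\ell\cdot\xi}{|\ell|^2}\wh h(k-\ell,\xi).
\end{equation}
Put
\[T(t)=\frac{1-e^{-\nu t}}\nu,\qquad S(u,k)=\exp\Big(-\nu|k|^2\int_0^uT(u')^2du'\Big),\qquad K^\nu(u,k)=T(u)\wh\mu(kT(u))S(u,k).\]
The characteristics of \eqref{hF} are $\xi(t)=e^{\nu t}(\xi(0)-kT(t))$. The semigroup $e^{t\cL}$ transports $\wh h$ along them and multiplies it by the damping factor $\exp(-\nu\int_0^t|\xi|^2)$. As in \cite{Bsup,Luo}, Duhamel's formula gives, with $u=t-\tau$,
\begin{equation}\label{rho}
\begin{aligned}
\wh\rho(t,k)={}&\wh h_{in}(k,kT(t))S(t,k)-\int_0^tK^\nu(u,k)\wh\rho(\tau,k)d\tau\\
&-\sum_{\ell\neq0}\int_0^t\wh\rho(\tau,\ell)\frac{\ell\cdot k}{|\ell|^2}T(u)\,\wh h(\tau,k-\ell,kT(u))S(u,k)d\tau .
\end{aligned}
\end{equation}

\subsection{Main results}
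We say that $h_{in}$ \emph{produces an echo} if the solution of \eqref{heq} satisfies
\[|\wh\rho(t,k)|\ge\nu^3\quad\text{for some $(t,k)$ with $t\le\nu^{-1/3}$ and $|k|t\ge\nu^{-1/5}$.}\]
For small $\nu$ this rules out even the polynomial damping $|\wh\rho(t,k)|\ls\jp{k,kt}^{-16}$. It therefore contradicts the conclusion of \cite[Theorem 1.1]{Luo} and of each stability statement below.

Let $\eps_*=1$ if $s\ge\frac13$. For $0<s<\frac13$ let
\begin{equation}\label{thr}
\eps_*=\begin{cases}\nu^{\gamma_0},&0\le r<\frac12,\\ (\nu|\log\nu|^3)^{\gamma_0},&r=\frac12,\\ \nu^{\gamma},&\frac12<r\le1,\end{cases}
\qquad\gamma_0=\frac{1-3s}{3-3s},\qquad\frac1\gamma=\frac1{\gamma_0}+\frac{s(2r-1)}{r-s}.
\end{equation}
Note that $\gamma<\gamma_0$ for $r>\frac12$.

\begin{thm}\label{T1}
Let $0<s<1$, $0\le r\le1$ and $\lambda>\lambda'>0$. There are $c,C>0$ such that the following holds for small $\nu$.
\begin{itemize}
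\item[(1)] If $\eps_0:=\|h_{in}\|_{\cG^{r,s}_\lambda}\le c\,\eps_*$, then \eqref{heq} has a unique global classical solution. It satisfies $|\wh\rho(t,k)|\ls\eps_0\jp{k,kt}^{5-\sigma}e^{-\lambda'(|k|t)^s}$ and
\begin{equation}\label{ED}
\|h_{\neq}(t)\|_{L^2}\ls\eps_0e^{-c\nu^{1/3}t},\qquad\|h_0(t)\|_{L^2_m}\ls\eps_0e^{-\nu t}.
\end{equation}
\item[(2)] Let $s<\frac13$. Assume either that $r\le\frac12$, or that $\frac12<r<1$, $d\ge2$ and $s<\frac17$. Then some datum with $\|h_{in}\|_{\cG^{r,s}_\lambda}\le C\eps_*$ produces an echo.
\item[(3)] For all $d\ge1$, $s<\frac13$ and $\frac12<r<1$, some datum with $\|h_{in}\|_{\cG^{r,s}_\lambda}\le C\nu^{\frac{1-3s}{3-s-s/r}}$ produces an echo.
\end{itemize}
\end{thm}

The second result concerns data of fixed size. It gives the accuracy to which they have to be Gevrey regular. Let
\[N_r=\nu^{-\frac16}\ \ (\tfrac13\le r<\tfrac12),\qquad N_{1/2}=\nu^{-\frac16}|\log\nu|^{-\frac12},\qquad N_r=\nu^{-\frac r{8r-1}}\ \ (\tfrac12<r\le1).\]

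\begin{thm}\label{T2}
Let $\frac13\le r\le1$ and $\lambda>0$, and consider data $h_{in}=g+g'$.
\begin{itemize}
\item[(1)] There is $c>0$ such that, for small $\nu$, the conditions $\|g\|_{\cG^{r,r}_\lambda}\le c$ and $\|g'\|_{H^\sigma_m}\le e^{-N_r}$ imply global existence, the bound $|\wh\rho(t,k)|\ls\jp{k,kt}^{5-\sigma}$, and \eqref{ED} with $\eps_0=1$.
\item[(2)] For every $c_1>0$ there is $c_2>0$ such that, for small $\nu$, some datum with $\|g\|_{\cG^{r,r}_\lambda}\le c_1$ and $\|g'\|_{H^\sigma_m}\le e^{-c_2N_r}$ produces an echo.
\end{itemize}
\end{thm}

Both theorems rest on a criterion for general weights. Given $\om_x$ and a size $\eps$, define
\begin{equation}\label{defa}
\fa(H)=\nu^{\frac13}\int_1^\infty\min\{\om_x(z),H\}^{\frac23}z^{-\frac43}dz,\qquad N^2\fa(N)=\eps,\qquad z_*=N^3/\eps .
\end{equation}
The middle equation determines $N>0$ uniquely.

\begin{thm}\label{T3}
Let $\om_x,\om_v$ be $\Lambda$-weights, $0<\vartheta<1$ and $\nu^{1/3}\le\eps\le1$. There is $c=c(d,m,\sigma,\Lambda,\vartheta)>0$ such that the following holds for small $\nu$, with constants depending on the same parameters.
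\begin{itemize}
\item[(1)] Suppose that
\begin{equation}\label{H1}
\min\{(\eps z)^{1/3}+\om_x(\eps z),\,N\}\le\Lambda(1+\om_v(z))\quad\text{for all }z\ge0.
\end{equation}
If $\eps_0:=\|h_{in}\|_{\om_x,\om_v}\le c\eps$, then \eqref{heq} has a unique global classical solution. It satisfies \eqref{ED} and
\[|\wh\rho(t,k)|\ls\eps_0\jp{k,kt}^{5-\sigma}\exp\big(-\min\{\vartheta\om_v(|k|t),|k|t/5\}-c\,\fa(N)t\big).\]
\item[(2)] Suppose that
\begin{equation}\label{H2}
\om_v(z)+\om_x\big((\eps z)^{1/3}\big)+|\log\nu|\le c(\eps z)^{1/3}\quad\text{for some }z\in[\nu^{-1/4},z_*].
\end{equation}
Then some datum with $\|h_{in}\|_{\om_x,\om_v}\le\eps$ and $\mu+h_{in}\ge0$ produces an echo.
\end{itemize}
\end{thm}

\begin{rmk}
Theorem \ref{T1}(1) with $r=0$ covers the data of \cite[Theorem 1.1]{Luo} for $s<1$, with no Gevrey assumption in $x$. For $s<\frac13$ and $r\ge\frac12$ it allows larger data. We measure the decay \eqref{ED} in $L^2$ spaces, whereas \cite{Luo} uses Gevrey norms. If $\om_x\le\om_v$, the terms containing $\om_x$ in \eqref{H1} and \eqref{H2} are redundant. Theorem \ref{T3} then identifies $\min\{(\eps z)^{1/3},N\}$ as the critical weight, up to a constant factor, wherever $z\ge\nu^{-1/4}$ and this weight is large compared with $|\log\nu|$. The saturation level $N$ depends on $\om_x$ and can be far below the level suggested in \cite{BZZ}.
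\end{rmk}

\begin{rmk}
For $r>\frac12$ we do not prove that $\gamma$ is optimal when $d=1$, $s\ge\frac17$ or $r=1$. The data that prove its optimality in the remaining cases are not shown to satisfy $\mu+h_{in}\ge0$. Neither our stability statements nor \cite[Theorem 1.1]{Luo} assume this sign condition.
\end{rmk}

\subsection{Heuristic}
This subsection is not used in the proofs. Take $d=1$. A mode $(k,\eta)$ creates a field at time $t=\eta/k$. Its echo with the spatial mode $-j$ of the solution moves it to $(k-j,\eta)$ and multiplies it by about
\[\frac{\eps\eta}{k^3}\,j\,e^{-\om_x(j)-\nu j^2t^3/3}.\]
The steps with $j=1$ and $k\le(\eps\eta)^{1/3}$ give the familiar gain $e^{c(\eps\eta)^{1/3}}$. However, a mode placed directly at such a $k$ is damped by $e^{-\nu\eta^3/3k}$ before it creates any field. It is cheaper to start from a much larger $k$ and descend by long steps. The best step length solves $\om_x(j)=\nu j^2t^3$, and halving $k$ then costs $\eta(\nu\om_x(j)^2/j)^{1/3}$ in the exponent. These costs add up to $\eta\fa$, with $\fa$ as in \eqref{defa}. For $\om_x=z^r$ the sum stays of order $\eta\nu^{1/3}$ exactly when $r<\frac12$. The chain wins if $(\eps\eta)^{1/3}\gg\om_v(\eta)+\eta\fa$.

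One more effect matters. The field at times $t\sim1$ turns $e^{i\eta v}$ into a function like $e^{i\eta(v+\eps\sin x)}$. The spatial frequency $j$ is therefore also available at the cost $\om_v(j/\eps)$. Replacing $j^r$ by $\min\{j^r,(j/\eps)^s\}$ leads to the exponent $\gamma$.

\subsection{Main idea of the proof}
For stability we couple a density estimate to an energy estimate, as in \cite{BMM,GNR,Luo}. The new ingredient is the multiplier of Section 2. It spends the spatial regularity and part of the dissipation to make the solution analytic in $v$, with radius of order $\fa(N)$. This radius pays for the echoes at frequencies above $z_*$, and $\om_v$ pays for the others. Sections 3--5 contain the resulting estimates.

For instability we perturb an exact solution with zero field by a small high-frequency mode. This scheme comes from \cite{Becho,DM,Zil,Luo2}. In Section 6 we use a background with many spatial modes, all of one sign, so that the descent by long steps has no cancellations. Section 7 shows how an early field creates these modes from data that are very regular in $x$. Section 8 proves the theorems.

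We end the introduction with four elementary bounds.

\begin{prop}\label{PS}
Let $k\ne0$ in (1) and (2).
\begin{itemize}
\item[(1)] $-\log S(u,k)\ge\frac1{12}\nu|k|^2u\min\{u,1/\nu\}^2$.
\item[(2)] For each $C$ and small $\nu$, $e^{C\nu u+C|k|(u-T(u))}S(u,k)^{1/2}\le2$.
\item[(3)] $\|e^{t\cL}g_{\neq}\|_{L^2}\ls e^{-\nu^{1/3}t/100}\|g\|_{L^2}$.
\item[(4)] For $t\le1/\nu$, the damping factor along any characteristic is at most $e^{-\nu t|\xi(0)|^2/8}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) follows from $T(u)\ge\frac12\min\{u,1/\nu\}$. In (2), the logarithm of the left side is $\nu\int_0^u(C+C|k|T-\frac12|k|^2T^2)$. The integrand is bounded above, and it is negative after a bounded time. For (3), the component $\zeta=\xi\cdot k/|k|$ satisfies $\zeta'=\nu\zeta-|k|$, so it spends a time at most $\frac12\nu^{-1/3}$ in $\{|\zeta|\le\frac18\nu^{-1/3}\}$. The Jacobian contributes only $e^{d\nu t/2}$. Finally, (4) follows from $\int_0^{T(t)}|\xi(0)-kT|^2dT\ge\frac14T(t)|\xi(0)|^2$.
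\end{proof}

\section{Construction of the multiplier}

In Sections 2--5 we assume \eqref{H1}. Let $\Omega=\min\{\om_x,N\}$. From $\fa(H)\le3\nu^{1/3}H^{2/3}$ and $\eps\ge\nu^{1/3}$ we get $N\ge\frac12$. Using also $\eps\le1$ and $\om_x(z)\le\Lambda z$ for $z\ge1$, we find
\[N\ls\nu^{-1/6},\qquad\nu^{1/3}\ls\fa(N)\ls(\nu N)^{1/3}.\]

\subsection{Decomposition of the spatial weight}
We use a standard discretization of concave functions, see \cite{BK}.

\begin{prop}\label{Pdisc}
There are finitely many points $1=J_0<J_1<\cdots$ such that, with $H_i=\Omega(J_i)$ and $t_i=(H_i/\nu J_i^2)^{1/3}$,
\[H_{i+1}\ge2H_i,\qquad\frac{H_{i+1}}{J_{i+1}}\le\frac{H_i}{2J_i},\qquad t_i\ge1,\]
\begin{equation}\label{disc}
\sum_iH_i\min\{z/J_i,1\}\le4\Omega(z),\qquad a:=\frac12\sum_i\frac{H_i}{J_it_i}\sim\fa(N)=\frac\eps{N^2}.
\end{equation}
\end{prop}

\begin{proof}
Let $J_{i+1}$ be the least $z$ with $\Omega(z)\ge2H_i$ and $\Omega(z)/z\le H_i/2J_i$, if there is one. The process stops because $\Omega$ is bounded. The first bound in \eqref{disc} follows by summing two geometric series.

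Conversely, $\Omega(z)\le2\max_iH_i\min\{z/J_i,1\}$ for $z\ge1$. Indeed, let $J_i$ be the last point not exceeding $z$, and suppose $\Omega(z)\ge2H_i$. Then $J_{i+1}$ exists and the second condition holds there with equality, so $\Omega(z)\le zH_i/J_i=2zH_{i+1}/J_{i+1}$. Inserting this in \eqref{defa} gives $\fa(N)\ls\sum(\nu H_i^2/J_i)^{1/3}=\sum H_i/J_it_i$. The reverse bound follows by integrating over the disjoint intervals $[J_i,2J_i]$.

A term with $t_i<1$ is at most $(\nu H_i)^{1/2}$. Such terms add up to $O(\nu^{5/12})$, and we discard them.
\end{proof}

Define
\[b(t)=\sum_i\nu J_it_i(1+t/t_i)^{-3},\qquad q_i(t)=(1+t)^{-1}+(1+t/t_i)^{-1}.\]
Then $\int_0^\infty b=a$ and $\int_0^\infty tb(t)dt=\frac12\sum H_i/J_i\le\Lambda$. In Sections 2--5, $\eta$ stands for $\xi+kt$. Put
\[z_i=|k|+(\eps+1/t_i)|\eta|,\qquad Q=\sum_i|q_i'(t)|H_i\min\{z_i/J_i,1\}.\]
The inequality that converts spatial regularity into analyticity is
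\begin{equation}\label{key}
b(t)|\xi|\le2\nu|\xi|^2+Q.
\end{equation}
To prove it, note that $J_it_i=(J_iH_i/\nu)^{1/3}$ at least doubles with $i$. So the indices with $J_it_i\le|\xi|$ contribute at most $2\nu|\xi|^2$. For any other index the contribution is
\[\frac{H_i}{t_i}\Big(1+\frac t{t_i}\Big)^{-2}\frac{|\xi|}{J_i(t_i+t)}\le|q_i'|H_i\min\{z_i/J_i,1\},\]
because $|\xi|\le(t_i+t)z_i$.

\subsection{Definition and properties}
Let $\delta>0$ be small in terms of $\Lambda$ and $\vartheta$. For $z\ge0$ and $\bar z=\min\{z,z_*\}$ set
\[w(t,z)=\min\{(\eps\bar z)^{1/3},\ (\eps\bar z)^{1/6}(\bar z/t)^{1/2}\},\]
\[\om(t,z)=\min\Big\{\frac{1+\vartheta}2\om_v(z),\frac z4\Big\}+\delta w(t,z)+4\log\Big(1+\frac z{1+t}\Big),\]
and set $\om(t,z)=0$ for $z<0$. This function is nonincreasing in $t$, and it is concave and nondecreasing in $z\ge0$. Let $\wt\om(t,\cdot)$ be its convolution with $(1+|z|)^{-3}$, and let a prime denote $\pa_z$. Then
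\begin{equation}\label{moll}
\begin{gathered}
|\wt\om-\om|\ls1,\qquad|\wt\om(t,y+z)-\wt\om(t,y)|\le\om(t,|z|),\\
0\le\wt\om'\ls1,\qquad\wt\om'(t,y+z)\le(1+|z|)^3\wt\om'(t,y).
\end{gathered}
\end{equation}
Let $\kappa(t)=1+(1+at)^{-1/2}$ and
\[y=\Big(1-\frac{\delta t}{1+t}\Big)|\eta|-\frac{\delta t}{(1+t)^2}|\xi|,\qquad\Pi(t,k,\xi)=\int_0^tb(\tau)|\eta-k\tau|d\tau.\]
We define $\Psi=\Psi_1+\dots+\Psi_4$ by
\[\Psi_1=\wt\om(t,y),\quad\Psi_2=\delta\kappa\Pi,\quad\Psi_3=4\delta\sum_iq_iH_i\min\Big\{\frac{z_i}{J_i},1\Big\},\quad\Psi_4=L_0\nu\mathbf 1_{k\ne0}\arctan\frac{k\cdot\xi}{|k|}.\]
The constant $L_0$ is fixed in Section 5. We take $L_0\nu\le\frac12$, so no other constant depends on it. Finally,
\[A(t,k,\xi)=\jp{k,\eta}^{\sigma-4}e^{\Psi},\qquad B(t,k)=A(t,k,0),\qquad\cC=\frac{2\delta|\xi|\wt\om'(t,y)}{(1+t)^3}+\delta b|\xi|+\delta Q.\]
The function $w$ is a variant of the critical weight of \cite{IPWW}. A multiplier like $e^{\Psi_2}$, with $b$ constant of order $\nu$, appears in \cite{Luo2}. The term $\Psi_4$ is a standard ghost weight. From the two integrals of $b$,
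\begin{equation}\label{Pi}
\Pi(t,k,0)\ge|k|\max\{at-\Lambda,0\}.
\end{equation}

\begin{prop}\label{PA}
Let $D=\pa_t-k\cdot\na_\xi$. Let $\ell\neq0$, and in (4) and (5) let $k\ne0$, $0\le\tau\le t$ and $u=t-\tau$.
\begin{itemize}
\item[(1)] $A(0,k,\xi)\ls\jp{k,\xi}^\sigma e^{\om_x(|k|)+\om_v(|\xi|)}$ and $|\na_\xi\log A|\ls1$.
\item[(2)] $D\log A\le\frac14\nu|\xi|^2-\cC-L_0\nu\mathbf 1_{k\neq0}\jp\xi^{-2}$.
\item[(3)] The difference $\Delta=\Psi(t,k,\xi)-\Psi(t,k-\ell,\xi)$ satisfies
\[|\Delta|\le\Psi(t,\ell,0)+C,\qquad|\xi||\Delta|\ls\jp{\ell,\ell t}^7\big(1+\nu|\xi|^2+\eps^{-1}\cC(t,k,\xi)\big).\]
\item[(4)] $B(t,k)\ls B(\tau,k)e^{|k|u/3}$.
\item[(5)] $\jp t^4B(t,k)S(u,k)^{1/2}\ls\jp\tau^4A(\tau,k,ku)\,\mathcal D$, where $\mathcal D=\min\{1,|k|^2/(\eps t)\}$ if $|k|u\ge t/4$, and $\mathcal D=1$ otherwise.
\end{itemize}
\end{prop}

\begin{proof}
(1) We have $\Psi_2(0)=0$ and $w(0,z)=\min\{(\eps z)^{1/3},N\}$. By \eqref{disc},
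\[\Psi_3(0)\le32\delta\Omega(|k|)+32\delta\Omega(\eps|\xi|)+16\delta\min\{a|\xi|,N\},\]
and $\min\{az,N\}\le(az)^{1/3}N^{2/3}\ls(\eps z)^{1/3}$. So \eqref{H1} gives the first claim for small $\delta$. The second follows from \eqref{moll}, $a\le1$ and $\sum H_i/J_i\le2\Lambda$.

(2) The operator $D$ is the time derivative at fixed $(k,\eta)$. Writing $|\xi|=t|\eta/t-k|$, we get
\[D\frac{t|\xi|}{(1+t)^2}\ge\frac{2|\xi|}{(1+t)^3}-\frac{|\eta|}{(1+t)^2},\qquad\text{hence}\qquad Dy\le-\frac{2\delta|\xi|}{(1+t)^3}.\]
By \eqref{key}, $D(\Psi_2+\Psi_3)\le2\delta b|\xi|-4\delta Q\le6\delta\nu|\xi|^2-\delta b|\xi|-\delta Q$. The term $\Psi_4$ is differentiated directly.

(3) At fixed $\xi$, the two values of $y$ differ by at most $y(t,\ell,0)$. The functions $\Psi_2$ and $\Psi_3$ are even and subadditive in $(k,\eta)$. With \eqref{moll} this gives the first bound.

For the second, let $\Delta_p$ be the contribution of $\Psi_p$. By \eqref{moll}, $|\Delta_1|\ls\jp{\ell t}^4\wt\om'(t,y)$. Since $t_i\ge1$, we have $|\Delta_2|\le|\ell|t^2b(0)\le|\ell|t^2(1+t)^3b(t)$. The function $f(z)=\min\{z/J_i,1\}$ satisfies $|f(z)-f(z')|\le|z-z'|f(z)/z$. Moreover $|\xi|\le(\eps^{-1}+t)z_i$ and $q_i\le2(1+t)^2|q_i'|$. Thus $|\xi||\Delta_3|\ls\eps^{-1}\jp{\ell,\ell t}^4Q$. Finally $|\xi||\Delta_4|\le4L_0\nu|\xi|\le1+\nu|\xi|^2$ for small $\nu$.

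(4) At $\xi=0$, between the times $\tau$ and $t$, the functions $\Psi_1,\Psi_2,\Psi_3$ increase by at most $\om(0,|k|u)$, $2\delta a|k|u$ and $32\delta\Lambda|k|u$. Also $\om(0,z)\le z/4+z^{1/3}+4\log(1+z)$.

(5) The points $(\tau,k,ku)$ and $(t,k,0)$ lie on the integral curve $\eta=kt$ of $D$. Along it $y$ decreases to a value $y_t\in[|k|t/2,|k|t]$. Hence $\Psi_1$ decreases by at least
\[\delta\big(w(\tau,y_t)-w(t,y_t)\big)+4\log\frac{1+t}{1+\tau}-C.\]
The sum $\Psi_2+\Psi_3$ increases by at most $2\delta\int_\tau^t(b|\xi|-Q)-\delta(\kappa(\tau)-\kappa(t))\Pi(t,k,0)$. By \eqref{key} and Proposition \ref{PS}(1),
\[2\delta\int_\tau^t(b|\xi|-Q)\le\min\{\tfrac43\delta\nu|k|^2u^3,\ 2\delta a|k|u\}\le-\tfrac12\log S(u,k).\]
This proves the claim with $\mathcal D=1$. It remains to show that, if $|k|u\ge t/4$ and $X=\eps t/|k|^2$ is large, then
\[w(\tau,y_t)-w(t,y_t)+(\kappa(\tau)-\kappa(t))\Pi(t,k,0)\gs X^{1/6}.\]
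By monotonicity we may take $\tau=t-t/(4|k|)$. If $|k|t\le z_*$, then $w(t',y_t)=\eps^{1/6}y_t^{2/3}t'^{-1/2}$ for $t'\in[\tau,t]$. So the first difference is $\gs\eps^{1/6}(|k|t)^{2/3}t^{-1/2}|k|^{-1}=X^{1/6}$. If $|k|t>z_*$, then $X\le\eps t^3/z_*^2\ls(at)^3$ by \eqref{disc}, so $at$ is large. By \eqref{Pi} the last term is then $\gs(at)^{-1/2}|k|^{-1}\cdot|k|at\gs X^{1/6}$.
\end{proof}

Write $j=k-\ell$. The first bound in (3) gives
\begin{equation}\label{prod}
A(t,k,\xi)\ls A(t,j,\xi)B(t,\ell)\big(\jp{\ell,\ell t}^{4-\sigma}+\jp{j,\xi+jt}^{4-\sigma}\big).
\end{equation}
Let
\[G=(A\pa_\xi^\alpha\wh h)_{|\alpha|\le m},\qquad\cE(t)=\sum_k\int|G|^2d\xi,\qquad\mathsf g(t,k)=\sup_\xi A|\wh h|.\]
By (1) and the Sobolev inequality on unit balls, $\cE(0)\ls\eps_0^2$ and $\|\mathsf g(t)\|_{\ell^2}\ls\cE(t)^{1/2}$. By \eqref{prod}, the product $Eh$ is a bounded quadratic function of $h$ in the norm $\cE^{1/2}$. For fixed $\nu$, the usual parabolic fixed point argument therefore gives a unique local solution with $\cE$ continuous. It continues as long as $\cE$ is bounded. In the next three sections we assume the bootstrap hypothesis
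\begin{equation}\label{boot}
\cE(t)^{1/2}\le c_0\eps\qquad(0\le t\le T^*<\infty),
\end{equation}
where $c_0$ is a small constant.

\section{Estimates of the density}

Let $W(t,k)=\jp t^4\jp{k,kt}^{-1}B(t,k)$ and $\cR(k)=\sup_{t\le T^*}W(t,k)|\wh\rho(t,k)|$. We prove that
\begin{equation}\label{Rb}
\|\cR\|_{\ell^2}\ls\eps_0.
\end{equation}

\subsection{Estimate of the Volterra equation}
Change variables to $x=|k|T(u)$ and use Proposition \ref{PS}(2). This gives
\[\int_0^\infty K^\nu(u,k)e^{|k|u/2}du\le2\varrho_0\int_0^\infty xe^{-x^2/2+x/2}dx\le4e^{1/4}\varrho_0<\frac56.\]
So the Neumann series for the resolvent converges in $L^1(e^{|k|u/2}du)$, uniformly in $k$ and $\nu$. By Proposition \ref{PA}(4), $W(t,k)\ls W(\tau,k)e^{|k|u/2}$. It is therefore enough to bound the first and last terms of \eqref{rho} in the norm that defines $\|\cR\|_{\ell^2}$.

\subsection{Estimate of the source terms}
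Propositions \ref{PA}(1) and \ref{PS}(2) give
\[|\wh h(\tau,j,kT(u))|S(u,k)^{1/2}\le2\mathsf g(\tau,j)/A(\tau,j,ku).\]
With Proposition \ref{PA}(5) at $\tau=0$, the first term of \eqref{rho} contributes at most $C\mathsf g(0,k)$. For the last term we use Proposition \ref{PA}(5) and \eqref{prod}, together with
\[\frac{\jp{\ell,\ell\tau}}{\jp{k,kt}}\frac{|k|}{|\ell|}T(u)\ls\frac{\jp\tau u}{\jp t}\le\min\{\jp\tau,u\}.\]
After multiplication by $W(t,k)$, that term is bounded by a constant times
\[\sum_{\ell\neq0}\int_0^t\cR(\ell)\,\mathsf g(\tau,j)\Big(\jp\tau\jp{\ell,\ell\tau}^{4-\sigma}+u\mathcal D\jp{j,\eta'}^{4-\sigma}\Big)d\tau,\qquad\eta'=kt-\ell\tau=ku+j\tau.\]

$\bullet$ \emph{Estimate of the LH part.} The first summand does not depend on $t$. By the inequalities of Minkowski and Young it contributes $O(c_0\eps\|\cR\|_{\ell^2})$.

$\bullet$ \emph{Estimate of the HL part.} We claim that
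\begin{equation}\label{echo}
\int_0^tu\mathcal D\jp{j,\eta'}^{4-\sigma}d\tau\ls\eps^{-1}\jp j^{8-\sigma}.
\end{equation}
Note that $\int\jp{\eta'}^{-2}d\tau\le\pi/|\ell|\ls\jp j/|k|$. Suppose $|k|u<t/4$. Then $|\eta'|\ge u$: this is clear for $j=0$, and otherwise $|\eta'|\ge\tau-|k|u\ge t/2$. This region thus satisfies \eqref{echo}. In the remaining region we use $u\le(1+t)\jp{j,\eta'}/|k|$ and $(1+t)\mathcal D/|k|^2\le1+1/\eps$. This proves the claim. By Young's inequality the second summand contributes $O(c_0\|\cR\|_{\ell^2})$.

Altogether $\|\cR\|_{\ell^2}\le C\eps_0+Cc_0\|\cR\|_{\ell^2}$. The left side is finite. To see this, replace $\cR(\ell)$ by $\jp\tau^4\mathsf g(\tau,\ell)$ above, bound $u\mathcal D\jp{j,\eta'}^{4-\sigma}$ by $T^*\jp j^{4-\sigma}$, and use Minkowski's inequality in $\tau$. Fixing $c_0$ small, we obtain \eqref{Rb}.

\section{Enhanced dissipation and thermalization estimates}

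By \eqref{Rb}, \eqref{Pi} and \eqref{boot},
\[\|E(t)\|_{L^\infty}\ls\eps_0\jp t^{-4}e^{-\delta at},\qquad\|\na_v(\mu+h(t))\|_{L^2_m}\ls\jp t.\]
Hence the last term of \eqref{heq} is $O(\eps_0\jp t^{-3}e^{-\delta at})$ in $L^2_m$, where $a\gs\nu^{1/3}$. Duhamel's formula and Proposition \ref{PS}(3) give the first bound in \eqref{ED}.

For the second we use the following known estimate, see \cite[Appendix A]{GW} or \cite[Proposition 5.1]{Luo}. If $m>\frac d2+1$ and $g=g(v)$ has integral zero, then $\|e^{t\cL}g\|_{L^2_m}\ls e^{-\nu t}\|g\|_{L^2_m}$. It applies to the $x$-averages of $h_{in}$ and of the last term of \eqref{heq}. Since $\nu\le\delta a$, both bounds in \eqref{ED} hold on $[0,T^*]$.

\section{Top order distribution function estimate}

Apply $A\pa_\xi^\alpha$ to \eqref{hF}. The commutators of $\pa_\xi^\alpha$ with $\nu\xi\cdot\na_\xi$ and $\nu|\xi|^2$ produce terms of size $O(\nu\jp\xi|G|)$. So does $\nu\xi\cdot\na_\xi\log A$. By Proposition \ref{PA}(2),
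\[\frac12\cE'+\sum_k\int\big(\tfrac12\nu|\xi|^2+\cC\big)|G|^2d\xi\le\mathscr R+\mathscr L+\mathscr N_{re}+\mathscr N_{top}.\]
Here
\[\mathscr R=\nu\sum_k\int\big(C\jp\xi-\tfrac14|\xi|^2-L_0\mathbf 1_{k\ne0}\jp\xi^{-2}\big)|G|^2d\xi,\]
and $\mathscr L$ comes from the term containing $\wh\mu$. The nonlinear term gives $\mathscr N_{re}$ when a derivative falls on $\ell\cdot\xi$, and $\mathscr N_{top}$ otherwise.

$\bullet$ \emph{Estimate of $\mathscr R$.} The bracket is negative for large $|\xi|$. We fix $L_0$ so that it is negative whenever $k\ne0$. Since $A(t,0,\xi)\ls1$ for bounded $\xi$, \eqref{ED} gives $\mathscr R\ls\nu\eps_0^2e^{-2\nu t}$.

$\bullet$ \emph{Estimate of $\mathscr L$ and $\mathscr N_{re}$.} We have $A(t,k,\xi)\le B(t,k)e^{C|\xi|}$ and
\begin{equation}\label{EB}
B(t,\ell)|\wh\rho(t,\ell)|/|\ell|\ls\jp t^{-3}\cR(\ell).
\end{equation}
With \eqref{prod} and \eqref{Rb} this yields $|\mathscr L|+|\mathscr N_{re}|\ls\eps_0\jp t^{-3}(\cE^{1/2}+\cE)$.

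$\bullet$ \emph{Estimate of $\mathscr N_{top}$.} A subscript now indicates the spatial frequency, at fixed $(t,\xi)$. Since $\rho$ is real, exchanging $k$ and $j=k-\ell$ gives
\[|\mathscr N_{top}|\le\sum_{k\ne j}\int\frac{|\wh\rho(\ell)|}{|\ell|}|\xi|\Big|\frac{A_k}{A_j}-\frac{A_j}{A_k}\Big||G_k||G_j|d\xi.\]
Let $\mathfrak n_k=\jp{k,\xi+kt}$. In the HL region $2\jp{\ell,\ell t}>\max\{\mathfrak n_k,\mathfrak n_j\}$, \eqref{prod} gives $|\xi|A_k/A_j\ls\jp tB(t,\ell)\mathfrak n_j^{5-\sigma}$. The same holds with $k$ and $j$ exchanged. By \eqref{EB}, this region contributes $O(\eps_0\jp t^{-2}\cE)$.

In the complementary LH region we have $\mathfrak n_k\sim\mathfrak n_j$ and $|\xi||\log(\mathfrak n_k/\mathfrak n_j)|\ls\jp{\ell,\ell t}^2$. Let $M=1+\nu|\xi|^2+\eps^{-1}\cC$. We use $|\sinh x|\le|x|e^{|x|}$ and apply Proposition \ref{PA}(3) at both $k$ and $j$. This gives
\[|\xi|\Big|\frac{A_k}{A_j}-\frac{A_j}{A_k}\Big|\ls B(t,\ell)\jp{\ell,\ell t}^{11-\sigma}(M_kM_j)^{1/2}.\]
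So this region contributes at most $C\eps_0\jp t^{-3}\sum_k\int M|G|^2d\xi$. Since $\eps_0\le c\eps$, the parts containing $\nu|\xi|^2$ and $\cC$ are absorbed on the left when $c$ is small.

In total $\cE'\ls\eps_0\jp t^{-2}(\cE^{1/2}+\cE)+\nu\eps_0^2e^{-2\nu t}$. Therefore
\begin{equation}\label{Eb}
\cE(t)\ls\eps_0^2\qquad(0\le t\le T^*).
\end{equation}

\section{Estimates of the echo chain}

A solution in a lower dimension, with the same $\varrho_0$, becomes a solution in dimension $d$ after multiplication by the standard Gaussian in the missing velocities. The norms are comparable. In this section we accordingly work in one dimension, with $\varrho_0\le1/2\pi$.

\subsection{Choice of the parameters}
Let $\delta$ be a new small constant, and assume \eqref{H2} with $c\le\delta^3/2$. Let $n$ be the power of two in $(\frac12\delta^2(\eps z)^{1/3},\delta^2(\eps z)^{1/3}]$, and put
\[\eps_1=\delta^2\eps,\quad\eta_0=\frac{n^3}{\eps_1},\quad T_1=\frac{\eta_0}n,\quad T_2=4.01\,T_1,\quad\theta=\nu T_1^3,\quad\Theta=\frac\delta{\eps_1},\quad\Gamma=0.57\frac n{T_1}.\]
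Then $\delta^4z/8<\eta_0\le\delta^4z$ and $n\le N$. Since $\fa(n)\le\eps/N^2$ and $\eps z\le N^3$,
\begin{equation}\label{par}
\om_v(\eta_0)+\om_x(n)+|\log\nu|\le\delta n,\qquad\eta_0\fa(n)\le\delta n.
\end{equation}
Let $\bar\om(j)=\min\{\om_x(j),n\}+1+\log j$. The second inequality implies
\begin{equation}\label{sum}
\sum_{j=1,2,4,\dots}\big(\theta\,\bar\om(j)^2/j\big)^{1/3}\ls\delta.
\end{equation}
In particular $\theta\ls\delta^3$, $n^2\le T_1\ls\delta\nu^{-1/3}$ and $\eta_0\le\nu^{-1/2}$. Note also that $\Theta n^2=\delta T_1$.

Let $K=2^In$, where $I\ge0$ is the first integer with $\theta n^3/K\le\bar\om(K)+\delta n$. We claim that
\begin{equation}\label{K}
K\le n^2,\qquad\bar\om(K)+\theta n^3/K\ls\delta n.
\end{equation}
For $I=0$ this follows from \eqref{par}. For $I\ge1$, minimality gives $K\le2\theta n^2/\delta$ and $\bar\om(K)\le2\bar\om(K/2)\le4\theta n^3/K$. Hence $\bar\om(K)^3\le4n^3\theta\bar\om(K)^2/K\ls\delta^3n^3$ by \eqref{sum}. This proves \eqref{K}. It follows that $\om_x\le\bar\om$ on $[1,K]$.

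Let $\varphi(U)=\log(1+U)-U/(1+U)$. Fix an absolute constant $L$ such that $X\exp(-L\varphi(X^{1/3})/250)\le\frac14$ for all $X\ge0$. Define
\[\varpi(t,z)=L\frac zt\log\big(1+t\eps_1^{1/3}z^{-2/3}\big)\le\varpi(0,z)=L(\eps_1z)^{1/3},\qquad\sd(\eta)=\operatorname{dist}(\eta,\eta_0\Z).\]
The function $\varpi$ is increasing and subadditive in $z$, and decreasing and convex in $t$. We use the norms
\[\|p\|_t=\sup_{k,\xi}\jp k^2e^{\varpi(t,\sd(e^{-\nu t}\xi+kT(t)))}|\wh p(k,\xi)|,\qquad|\rho|_t=\sup_k\jp k^2e^{\varpi(t,\sd(kT(t)))}|\wh\rho(t,k)|.\]

We consider data $\bar h_{in}+\varsigma p_{in}$, where $p_{in}=p^0+p^1$. The functions $\bar h_{in},p^0,p^1\in H^\sigma_m$ are real, have mass zero, and satisfy the following conditions with a constant $C_1$.
\begin{itemize}
\item[(B)] We have $|\wh{\bar h}_{in}(0,\xi)|\le\delta e^{-|\xi|}$. For $j\ge1$ the function $\beta_j=-\wh{\bar h}_{in}(-j,\cdot)$ is nonnegative and supported in $(0,\Theta j)$. With $\beta_j^+=\beta_je^{\varpi(0,\cdot)}$,
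\[j^2\beta_j^+\le1,\qquad\sum_jj\int\beta_j^+\le1.001\,\eps_1,\qquad\int\beta_1\ge\eps_1,\qquad\int\beta_j\ge\eps_1e^{-C_1\bar\om(j)}\quad(j\le K).\]
\item[(P)] We have $0\le\wh{p^0}\le C_1$, and $\wh{p^0}(k,\xi)=0$ unless $|k|\le2n^2$ and $\big||\xi|-\eta_0\big|\le n^2$. Moreover $\int_0^\infty\wh{p^0}(K,\xi)d\xi\ge1/C_1$ and $\|p^1\|_0\le e^{-2n}$.
\end{itemize}

\begin{prop}\label{Pecho}
Assume (B) and (P), with $\delta$ small in terms of $C_1$ and $\Lambda$. For small $\nu$ there are $\varsigma\in(0,e^{-n/20}]$, $t_*\le T_2$ and $k_*\ge\eta_0/2t_*$ with the following property. The solution with datum $\bar h_{in}+\varsigma p_{in}$ exists on $[0,t_*]$ and satisfies
\[|\wh\rho(t,k)|\le2\nu^{3/2}\jp k^{-2}\quad(t\le t_*),\qquad|\wh\rho(t_*,k_*)|\ge2\nu^3.\]
In particular this datum produces an echo.
\end{prop}

The rest of the section proves this proposition. All times are at most $T_2$, so $e^{\nu t}=1+o(1)$.

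\subsection{The linearized equation}
By the support condition in (B), $\bar h=e^{t\cL}\bar h_{in}$ has no field and solves \eqref{heq}. The difference $p=h-\bar h$ solves
\begin{equation}\label{peq}
\pa_tp=\cL p-\pa_v\big(E(\mu+\bar h)\big)-\pa_v(Ep).
\end{equation}
Since $\rho$ is real, we only consider $k\ge1$. Write $R_k(\eta)=\wh\rho(t,k)$ for $\eta=kT(t)$, and $R_k(\eta)=0$ for $\eta<0$. In \eqref{rho}, $\wh{\bar h}(\tau,k-\ell,kT(u))$ is a damping factor times $\wh{\bar h}_{in}(k-\ell,\eta')$, where $\eta'=kT(t)-\ell T(\tau)$. It vanishes for $\ell<k$, because then $\eta'\ge0$. Changing variables from $\tau$ to $\eta'$, we obtain $R=H+\mathcal VR$ with
\[(\mathcal VR)_k(\eta)=\int_0^\infty\mathsf m_k(\eta,\zeta)R_k(\eta-\zeta)d\zeta+\sum_{j\ge1}\int W_{k,j}(\eta-\eta',\eta')\beta_j(\eta')R_{k+j}(\eta-\eta')d\eta'.\]
The source $H$ comes from $p(0)$ and from the last term of \eqref{peq}. The first kernel satisfies
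\begin{equation}\label{mk}
|\mathsf m_k|\le k^{-2}\mathsf m(\zeta),\qquad\mathsf m(\zeta)=2\zeta\big(\varrho_0e^{-\zeta^2/2}+\delta e^{-\zeta}\big),\qquad\int_0^\infty\mathsf m(\zeta)e^{\zeta/10}d\zeta\le\frac12.
\end{equation}
To describe the second, put $\ell=k+j$, and define $\tau$ and $u$ by $\ell T(\tau)=\eta_1$ and $kT(u)=e^{\nu\tau}(\eta'+jT(\tau))$. Then
\[W_{k,j}(\eta_1,\eta')=e^{2\nu\tau}\frac{\eta'+jT(\tau)}{\ell^2}e^{-\mathsf D},\qquad\mathsf D=\nu\int_0^\tau e^{2\nu\tau'}(\eta'+jT(\tau'))^2d\tau'-\log S(u,k).\]
This kernel is positive, and $\mathsf D$ increases with $\eta_1$. For $\eta_1\ge\eta_0/2$ we therefore have
\begin{equation}\label{Wb}
\pa_{\eta_1}\log W_{k,j}\le\frac3{\eta_0},\qquad\mathsf D\le e^{3\nu t}\frac\nu3(\eta'+jT(\tau))^3\Big(\frac1j+\frac1k\Big).
\end{equation}
Let $R^{lin}$, and correspondingly $\rho^{lin}$, be the solution with the source $H_k(\eta)=\wh{p^0}(k,\eta)S(t,k)\ge0$.

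\subsection{Lower bound}
We show that
\begin{equation}\label{low}
\sup_{t\le T_2}|\wh\rho^{\,lin}(t,n/4)|\ge e^{1.2n}.
\end{equation}
Expand $\mathcal I=\int_0^{1.001\eta_0}R^{lin}_{n/4}\,d\eta$ in the Neumann series of $\mathcal V$. Each term follows a decreasing path of modes that ends at $n/4$ and has at most $2n^2$ steps. It may also contain delays $\zeta$ produced by the kernels $\mathsf m_k$. Let $\mathcal I_0$ be the sum of the terms without delays. These terms are all nonnegative.

In any other term, fix the initial frequency and the increments $\eta'$, and compare with the same path without delays. Removing the delays preserves the constraint $\eta\le1.001\eta_0$. By \eqref{Wb}, a delay $\zeta$ multiplies the product of the kernels $W$ by at most $e^{6n^2\zeta/\eta_0}\le e^{\zeta/10}$. So \eqref{mk} gives
\[|\mathcal I-\mathcal I_0|\le\Big(\prod_{k\ge n/4}\big(1-\tfrac1{2k^2}\big)^{-1}-1\Big)\mathcal I_0\le\frac12\mathcal I_0.\]
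It is thus enough to bound one path from below.

We start at $K$, where $\int H_K\ge C_1^{-1}e^{-\theta n^3/K}\ge e^{-C\delta n}$ by \eqref{K}. Along the path the frequency stays in $[\eta_0-n^2,\eta_0+n^2+\Theta K]$, so the constraint on $\eta$ is automatic. Also $\eta'+jT(\tau)\le3j\eta_0/\ell$. By \eqref{Wb}, a step from $\ell$ to $\ell-j$ with $j\le\ell/2$ multiplies the integral by at least
\begin{equation}\label{step}
\Big(1-\frac\delta n\Big)\Big(\frac n\ell\Big)^3\exp\big(-20\theta j^2(n/\ell)^3\big)\,\frac1{\eps_1}\int\beta_j.
\end{equation}

$\bullet$ \emph{Descent from $K$ to $n$.} Let $0\le i<I$. The inequality $\theta8^{-i}j^2\le\bar\om(j)$ holds for $j=1$. It fails for $j=2^in$ by the choice of $I$. So there is a power of two $j_i<2^in$ with
\[\tfrac14\bar\om(j_i)<\theta8^{-i}j_i^2\le\bar\om(j_i).\]
The $j_i$ are distinct, and $8^i\le4j_i^2$ gives $i\ls\bar\om(j_i)$. We go from $2^{i+1}n$ to $2^in$ in steps of length $j_i$. By \eqref{step} and (B), each step loses at most a factor $e^{C\bar\om(j_i)}$. By \eqref{sum} the total loss in the exponent is
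\[C\sum_i\frac{2^in}{j_i}\bar\om(j_i)\ls n\sum_i\big(\theta\bar\om(j_i)^2/j_i\big)^{1/3}\ls\delta n.\]

$\bullet$ \emph{Growth from $n$ to $n/4$.} Here we take steps of length one. The gain in the exponent is at least
\[3\sum_{n/4<\ell\le n}\log\frac n\ell-C\delta n\ge\Big(\frac94-\frac34\log4\Big)n-C'\delta n,\qquad\frac94-\frac34\log4>1.21.\]
Since $\log\eta_0\le\delta n$, this proves \eqref{low} for small $\delta$.

\subsection{Upper bound}
We show that, for every $T'\le T_2$,
\begin{equation}\label{up}
\mathcal V\text{ has norm at most $0.98$ for the norm }\sup_{t\le T'}e^{-\Gamma t}|\rho|_t.
\end{equation}
The proof also allows the extra weight $e^{(\eta+\Theta k)/20}$ on $R_k(\eta)$, because $\eta'\le\Theta j$ on the support of $\beta_j$.

Fix $(t,k)$, and write $T=T(t)$, $\eta=kT$ and $x=T/(k+1)$. By \eqref{mk}, the first integral in $\mathcal V$ contributes at most $0.51/k^2$. In the second, $u\ge T(t)-T(\tau)\ge x$. We use the subadditivity of $\varpi$, its convexity in $t$, and (B). The contribution is then at most
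\[2\delta+1.01\frac{\eps_1T}{(k+1)^2}\exp\big(-\Gamma x+x\,\pa_t\varpi(t,\sd(\eta))\big).\]

If $\eta\le0.99\eta_0$, then $\eta/99\le\sd(\eta)\le\eta$. With $X=\eps_1T/k^2$ we get
\[-x\,\pa_t\varpi=L\frac{x\sd}{t^2}\varphi\big(t\eps_1^{1/3}\sd^{-2/3}\big)\ge\frac L{250}\varphi(X^{1/3}).\]
By the choice of $L$, the total is at most $0.51+2\delta+0.26$.

If $\eta\ge0.99\eta_0$, then $k\ge n/5$, so the first integral is negligible. Since $T/(k+1)^2\le x^{3/2}\eta^{-1/2}$,
\[1.01\frac{\eps_1T}{(k+1)^2}e^{-\Gamma x}\le\frac{1.01\,\eps_1}{\sqrt{0.99\eta_0}}\Big(\frac3{2e\Gamma}\Big)^{3/2}=\frac{1.01}{\sqrt{0.99}}\Big(\frac3{1.14\,e}\Big)^{3/2}<0.97.\]
This proves \eqref{up}.

\subsection{The nonlinear problem}
We use the classical comparison of linear growth with quadratic errors, as in \cite{GS}. It applies because \eqref{low} exceeds the square root of the growth allowed by \eqref{up}. Indeed $\Gamma T_2/2<1.15n$, so
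\[\mathcal M:=\sup_{t\le T_2}e^{-\Gamma t/2}|\rho^{lin}|_t\ge e^{n/20}.\]
Let this supremum be attained at the time $t_*$ and the mode $k_*\in[1,2n^2]$, and put $\eta_*=k_*T(t_*)\ge\eta_0-n^2$. By (P), $\|p^0\|_0\le e^{\delta n}$. Applying \eqref{up} without and with the extra weight, we get
\[\mathcal M\le50e^{\delta n+\Gamma t_*/2},\qquad\mathcal Me^{(\eta_*-\eta_0-3\Theta n^2)/20}\le50e^{\delta n+\Gamma t_*/2}.\]
Hence $t_*\ge T_1/10$ and $\sd(\eta_*)\le4\delta T_1$. It follows that
\begin{equation}\label{flat}
\varpi(t_*,\sd(\eta_*))\le40L\delta\log(1+T_1)\le\tfrac1{10}|\log\nu|.
\end{equation}

Let $Y(t)=\varsigma\mathcal Me^{\Gamma t/2}$, and choose $\varsigma$ so that $Y(t_*)=\nu^{3/2}$. Then $\varsigma\le e^{-n/20}$. The free flow does not increase $\|\cdot\|_t$. We have $\|\mu+\bar h\|_t\ls1$ by (B), and $\|Eg\|_t\ls|\rho|_t\|g\|_t$ by subadditivity. By Proposition \ref{PS}(4),
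\begin{equation}\label{sm}
\Big\|\int_0^te^{(t-\tau)\cL}\pa_vg(\tau)d\tau\Big\|_t\le C(T_2/\nu)^{1/2}\sup_{\tau\le t}\|g(\tau)\|_\tau\le\nu^{-2/3}\sup_{\tau\le t}\|g(\tau)\|_\tau.
\end{equation}
Suppose that $|\rho|_\tau\le2Y(\tau)$ on $[0,t]$, with $t\le t_*$. Then \eqref{peq} and \eqref{sm} give $\|p\|_\tau\ls\nu^{-2/3}Y(\tau)$. So the nonlinear part of $H$ is $O(\nu^{-4/3}Y(\tau)^2)$, and $Y(\tau)^2$ is a constant multiple of $e^{\Gamma\tau}$. By \eqref{up} and (P),
\[|\rho-\varsigma\rho^{lin}|_t\ls\nu^{-4/3}Y(t)^2+\varsigma e^{\Gamma t-2n}\ls\nu^{1/6}Y(t).\]
Since $\varsigma|\rho^{lin}|_t\le Y(t)$, this improves the assumption, and the solution reaches $t_*$. At $(t_*,k_*)$ we use \eqref{flat} and $k_*\le2\nu^{-1/3}$ to obtain $|\wh\rho|\gs\nu^{3/2+1/10+2/3}$. Finally $k_*t_*\ge\eta_0/2\ge\nu^{-1/5}$. This proves Proposition \ref{Pecho}. \qed

\subsection{Admissible data}
Take $0\le\beta_0\in C_c^\infty((0,\frac12))$ with integral one. Let $\beta=\beta_0*\beta_0$, and let $\check\beta(v)$ be its inverse Fourier transform. Then $|\check\beta|=2\pi|\check\beta_0|^2$ also has a smooth, compactly supported Fourier transform. Set
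\begin{equation}\label{cj}
c_1=\eps_1,\qquad c_j=10^{-4}\eps_1j^{-\sigma-3}e^{-20\om_x(j)}\quad(2\le j\le K),
\end{equation}
\begin{equation}\label{data}
\bar h_{in}=-2\operatorname{Re}\sum_{j\le K}c_je^{-ijx}\check\beta+4\eps_1\big(|\check\beta|-\varrho_0^{-1}\|\check\beta\|_{L^1}\mu\big),\qquad p_{in}=p^0=2\operatorname{Re}\big(e^{iKx+i\eta_0v}\check\beta\big).
\end{equation}
For small $\delta$, conditions (B) and (P) hold with $C_1$ independent of $\delta$.

\section{Preparation of the echo chain by the electric field}

In this section $\frac12<r<1$ and $s<\frac17$, and we work in two dimensions. Let
\[\om_v=\lambda z^s,\qquad\om_x=\lambda\min\{z^r,(z/\eps_*)^s\},\qquad J=\eps_*^{-s/(r-s)},\qquad\eps=L_1\eps_*.\]
The two branches of $\om_x$ meet at $J$. We check in Section 8 that \eqref{H2} holds at $z=z_*$ if the constant $L_1$ is large, and that $N\sim\eps_*^{-s/(1-3s)}$. We use the parameters of Section 6. Apart from $C_1$, constants may now depend on $\delta$ and $L_1$. Then $\nu^{-1}$, $\eps^{-1}$, $\eta_0$ and $J$ are comparable to positive powers of $n$, and
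\begin{equation}\label{small}
\eps\sim n^{3-1/s}=o(n^{-4}),\qquad\eps\eta_0\sim n^3,\qquad\nu\eta_0^2=\theta\eps_1\le\eps.
\end{equation}

\begin{prop}\label{Pkick}
Some datum with $\|h_{in}\|_{\cG^{r,s}_\lambda}\ls\eps$ produces an echo.
\end{prop}

The data \eqref{data} are too large in $\cG^{r,s}_\lambda$. We prescribe similar data at time $0$, solve approximately backward to $t=-1$, and start the solution there.

On $[-1,0]$ we use the profile $f(t,y,v)=e^{-2\nu t}h(t,y+T(t)v,e^{-\nu t}v)$, whose Fourier variables are $(k,\eta)$. It solves
\[\pa_tf=-E\cdot\pa^t(\mu^t+f)+\nu(\pa^t)^2f,\qquad\pa^t=e^{\nu t}(\na_v-T(t)\na_y).\]
Here $\mu^t$ is the profile of $\mu$, the field is evaluated at $y+T(t)v$, and $\wh\rho(t,k)=\wh f(t,k,kT(t))$. Let
\[\|g\|_{Y_p}=\sum_{|\alpha|\le m}\sum_k\big\|e^{p\lambda|k,\eta|^r}\pa_\eta^\alpha\wh g(k,\cdot)\big\|_{L^2}.\]
Let $\mathbb A_p$ be the Banach algebra of functions whose Fourier transform is a measure that integrates $e^{p\lambda|k,\eta|^r}$. It acts on $Y_p$ by multiplication, and the field of $f$ satisfies $\|E\|_{\mathbb A_p}\ls\|f\|_{Y_p}$. Let $P$ be a smooth even Fourier cutoff to $|k,\eta|\le2n^4$, equal to one for $|k,\eta|\le n^4$.

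Fix $r'\in(r,1)$. We call a function \emph{regular} if its Fourier transform, with each of its $\eta$-derivatives, is $O(e^{-c|k,\eta|^{r'}})$. There are regular cutoff functions with arbitrarily small support.

\subsection{The field}
Choose $\chi\in C_c^\infty((-1,0))$ with $\int\chi=1$ and $\int t\chi=0$. Let $\phi=\phi_1(x_1)\phi_2(x_2)$ be regular on $\T^2$, uniformly in $\nu$, with $\int\phi_2=0$ and
\[\phi_1=\tfrac12x_1^2\ \ (|x_1|\le1),\qquad\phi_2=1\ \ (|x_2|\le1),\qquad\phi_2=-K/(\eps\eta_0)\ \ (|x_2-\pi|\le1).\]
Put $\rho^{e}=\eps\chi(t)\Delta\phi$ and
\[g_k(t)=\wh{\rho^e}(t,k)-\int_t^\infty\wh{\rho^e}(\tau,k)(t-\tau)\wh\mu(k(t-\tau))d\tau.\]
This vanishes for $t\ge0$, and also for $k_2=0$. Let $\chi_1\in C_c^\infty((-2,2))$ be even and equal to one on $[-1,1]$. Define
\[\wh{w^e}(k,\eta)=g_k\Big(\frac{k\cdot\eta}{|k|^2}\Big)\chi_1\Big(\frac{\eta_1}{|k|}\Big)\chi_1\Big(\frac{\eta_2}{k_2}\Big)\quad(k_2\ne0),\qquad\wh{w^e}=0\quad(k_2=0).\]
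Let $w^b$ be the real function whose Fourier transform is $-c_j\beta(\eta_1-2j)\chi_1(\eta_2)$ at $k=(-j,0)$, for $1\le j\le\min\{J,K\}$, with the conjugate values at $k=(j,0)$. By \eqref{cj}, $\|w^e+w^b\|_{Y_5}\ls\eps$.

Consider the collisionless linearized equation with the value $w^e+w^b$ at time $0$. Its solution is
\[\wh{w^{lin}}(t,k,\eta)=\wh{w^e}+\wh{w^b}+\int_t^0\wh{\rho^e}(\tau,k)\frac{k\cdot(\eta-k\tau)}{|k|^2}\wh\mu(\eta-k\tau)d\tau.\]
Indeed, this function equals $\wh{\rho^e}(t,k)$ at $\eta=kt$, for $t\in[-1,0]$. Now solve backward the truncated equation
\[\pa_tw=-E\cdot\pa^t(\mu^t+Pw)+\nu(\pa^t)^2Pw,\qquad w(0)=w^e+w^b,\]
where $E$ is the field of $w$. This is an ordinary differential equation in $Y_5$. Since $\eps n^4+\nu n^8\ll1$, Gronwall's lemma gives $\|w\|_{Y_5}\ls\eps$ on $[-1,0]$. The quadratic and collisional terms are then $O(\eps^2)$ in $Y_4$, and so is the effect of replacing $t$ by $T(t)$ in the linear term. Hence $\|w-w^{lin}\|_{Y_4}\ls\eps^2$. It follows that $E$ equals $\eps e^{-2\nu t}\chi(T(t))\na\phi(y+T(t)v)$ up to $O(\eps^2)$ in $\mathbb A_3$.

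The real phase $\psi(t)=\int_{-1}^te^{\nu\tau}E_1\,d\tau$ therefore satisfies
\begin{equation}\label{psi}
\|\psi(t)\|_{\mathbb A_5}\ls\eps,\qquad\|\psi(0)-\eps\psi^e\|_{\mathbb A_3}\ls\eps^2,\qquad\psi^e=\int\chi(\tau)\pa_1\phi(y+\tau v)d\tau.
\end{equation}
We have $\psi^e=y_1$ where $|y|+|v|\le1$, and $\eps\eta_0\psi^e=-Ky_1$ where $|y-(0,\pi)|+|v|\le1$.

We will need that, for $\kappa\ge1$,
\begin{equation}\label{osc}
\|e^{i\kappa\psi^e}g\|_{Y_3}\ls e^{C\kappa^r}\|g\|_{Y_4}.
\end{equation}
To see this, let $Z$ be the multiplier $\exp(4\lambda(\kappa+|k,\eta|)^r)$. Its logarithm has Lipschitz constant $O(\kappa^{r-1})$, so $\|[Z,\psi^e]g\|_{L^2}\ls\kappa^{r-1}\|Zg\|_{L^2}$. Since $\psi^e$ is real, $\log\|Ze^{i\kappa'\psi^e}v^\alpha g\|_{L^2}$ grows at a rate $O(\kappa^{r-1})$ in $\kappa'$. Integrating over $[0,\kappa]$ gives \eqref{osc}.

\subsection{The wave packets}
Let $\Phi$ be real, even, regular and supported in $\{|y|+|v|<1\}$, with $\wh\Phi\ge0$ and $\wh\Phi(0,0)>0$. A convolution square will do. Let $\Phi_j$ be obtained by a smooth even cutoff of $\wh\Phi$ to $|k,\eta|\le j/2$, with values in $[0,1]$ and equal to one for $|k,\eta|\le j/4$. Then $\|\Phi-\Phi_j\|_{Y_4}\ls e^{-cj^{r'}}$. We prescribe
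\[q_j(0)=e^{-ijy_1+ijv_1/\eps}\Phi_j\quad(J<j\le K),\qquad q_*(0)=e^{iKy_1+i\eta_0v_1}\Phi_{n^3}(y-(0,\pi),v).\]
Write each packet as $q=e^{i\zeta(v_1-\psi)}\mathsf Q$, with $\zeta=j/\eps$ or $\zeta=\eta_0$. For $q_j$,
\[\mathsf Q(0)=e^{i\zeta(\psi(0)-\eps\psi^e)}\big[\Phi+e^{ij\psi^e-ijy_1}(\Phi_j-\Phi)\big].\]
Since $\zeta\eps^2\ls1$ and $r'>r$, \eqref{psi} and \eqref{osc} give $\|\mathsf Q(0)\|_{Y_3}\ls1$. The same argument applies to $q_*$, with $\kappa=\eps\eta_0\sim n^3$.

By the definition of $\psi$, the equation $\pa_tq=-E\cdot\pa^tq+\nu(\pa^t)^2q$ is equivalent to $\pa_t\mathsf Q=\mathcal P\mathsf Q$, where
\[\mathcal P=-E\cdot\big(\pa^t-i\zeta\,\pa^t\psi\big)+\nu\big(\pa^t+i\zeta\,\pa^t(v_1-\psi)\big)^2.\]
We instead solve $\pa_t\mathsf Q=\mathcal PP\mathsf Q$ backward from time $0$. By \eqref{small}, the norm of $\mathcal PP$ on $Y_3$ is $O(\eps n^4+\eps^2\zeta+\nu\zeta^2)=O(1)$. So $\|\mathsf Q\|_{Y_3}\ls1$ on $[-1,0]$.

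The packets have a negligible density on this interval. Indeed, $\|e^{-i\zeta\psi}\mathsf Q\|_{Y_3}\ls e^{C\eps\zeta}\le e^{C'\zeta^{1/2}}$, whereas $|k,kT(t)-(\zeta,0)|\ge\zeta/3$. As $\zeta\ge n^4$, the density is $O(e^{-cn^{4r}})$ in $H^{\sigma}$.

For $0<\varsigma\le e^{-n/20}$, let $h^{app}$ be the function with profile
\[w-2\operatorname{Re}\sum_{J<j\le K}c_jq_j+2\varsigma\operatorname{Re}q_*.\]
For $j>J$ we have $c_j\le e^{-20\lambda(j/\eps)^s}$, and $\lambda\eta_0^s\le\delta n$ by \eqref{par}. So the amplitudes absorb $e^{\lambda\zeta^s}$ and every power of $n$. Since $\psi(-1)=0$, we get
\[\|h^{app}(-1)\|_{\cG^{r,s}_\lambda}\ls\eps,\qquad\sup_{[-1,0]}\|h^{app}\|_{H^{\sigma+1}_m}\ls\eps.\]
The error of $h^{app}$ in \eqref{heq} comes from $1-P$ and from the field of the packets. It is $O(e^{-cn^{4r}})$ in $H^\sigma_m$. The total mass of $h^{app}(-1)$ is equally small, and we remove it by subtracting a multiple of $\mu$. Let $h$ be the exact solution that starts from the resulting datum at $t=-1$. The standard Sobolev energy estimate for $h-h^{app}$ on $[-1,0]$ gives
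\begin{equation}\label{err}
\|h(0)-h^{app}(0)\|_{H^\sigma_m}\ls e^{-cn^{4r}}.
\end{equation}

\subsection{Reduction to one dimension}
Consider the marginal of $h^{app}(0)$, that is, the restriction of its Fourier transform to $k_2=\xi_2=0$. The part $w^e$ does not contribute. The marginal has the form $\bar h_{in}+\varsigma p_{in}$, where $p_{in}$ comes from $q_*$.

Condition (B) holds. Indeed, all contributions to the $\beta_j$ are nonnegative and supported in $(0,\Theta j)$, and $\int\beta_j\gs c_j$. The packets $q_j$ contribute negligibly to the upper bounds, because on their support $\varpi(0,\cdot)\ls j^{1/3}=o((j/\eps)^s)$ for $j\le n^2$. Condition (P) holds if $p^0$ is defined with $\Phi_{n^2}$ in place of $\Phi_{n^3}$, because then $\|p^1\|_0\ls e^{Cn-cn^{2r'}}$. The constant $C_1$ does not depend on $\delta$ or $L_1$. We take $\varsigma,t_*,k_*$ from Proposition \ref{Pecho}.

Let $E^\sharp=(E_1^\sharp(t,x_1),0)$ be the field of the resulting one-dimensional solution. Let $h^\sharp$ solve the first equation of \eqref{heq} on $[0,t_*]$ with this prescribed field and the datum $h^{app}(0)$. Its marginal is the one-dimensional solution. We claim that its density has no modes with $k_2\ne0$, so that $h^\sharp$ solves \eqref{heq}.

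While $T(t)\le n^3$, the free flow of $h^{app}(0)$ has no density at all. This is because $\wh{w^e}=0$ for $k\cdot\eta\ge0$, while $w^b$ and $q_j$ are supported in $k_1\eta_1<0$, and $q_*$ has $|k_1|\le2n^3$ and $|\eta_1|>2n^6$. So $E^\sharp=0$ and $h^\sharp$ is free during this time. Next, the field $E^\sharp$ does not change the support of the profile in $(k_2,\eta_2)$. On this support $|\eta_2|\le\max\{2|k_2|,n^3\}$. Hence $\eta_2\ne k_2T(t)$ when $k_2\ne0$ and $T(t)>n^3$. This proves the claim.

It remains to compare $h$ with $h^\sharp$. Let $[g]_\kappa=\sum_k\sup_{t\le t_*,\xi}e^{-\kappa t}|\wh g(t,k,\xi)|$, with the same notation for densities. The estimate \eqref{sm} holds mode by mode, and hence in these norms. With $h^f=e^{t\cL}h^{app}(0)$ it gives $[h^\sharp-h^f]_0\ls\nu^{-2/3}[\rho^\sharp]_0\ls\nu^{5/6}$. The difference $\wt h=h-h^\sharp$ solves
\[\pa_t\wt h=\cL\wt h-\na_v\cdot\big(\wt E(\mu+h^f)+\wt E(h^\sharp-h^f)+(E^\sharp+\wt E)\wt h\big).\]
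In the formula \eqref{rho} for $\wt\rho$, the Maxwellian contributes at most $\frac12[\wt\rho]_\kappa$. The function $h^f$ contributes at most $C\eps\kappa^{-1}[\wt\rho]_\kappa$. This follows from $T(u)e^{-\kappa u}\le1/\kappa$, $|k|/|\ell|\ls\jp{k-\ell}$ and
\[|\wh{h^f}(\tau,k-\ell,kT(u))|\ls\eps\jp{k-\ell,kT(t)-\ell T(\tau)}^{-\sigma}.\]
Take $\kappa=4C\eps$. As long as $[\wt\rho]_0\le\nu^{3/2}$, \eqref{sm} and \eqref{err} give
\[[\wt h]_\kappa\ls e^{-cn^{4r}}+\nu^{-2/3}[\wt\rho]_\kappa,\qquad[\wt\rho]_\kappa\ls e^{-cn^{4r}}+\nu^{1/6}[\wt\rho]_\kappa+\nu^{5/6}[\wt h]_\kappa.\]
Since $\kappa T_2\ls n^2$ and $4r>2$, we obtain $[\wt\rho]_0\ls e^{Cn^2-cn^{4r}}\ll\nu^3$. By continuity this holds up to $t_*$. Therefore $|\wh\rho(t_*,(k_*,0))|\ge\nu^3$. Shifting time by one proves Proposition \ref{Pkick}. \qed

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: Stability.} For small $c$, \eqref{Eb} improves \eqref{boot}. So the solution is global, and \eqref{Rb} and \eqref{ED} hold for all times. At $\xi=0$ we have $y\ge(1-\delta)|k|t$. By \eqref{moll}, \eqref{Pi} and concavity, for small $\delta$,
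\[\Psi(t,k,0)\ge\min\{\vartheta\om_v(|k|t),|k|t/5\}+\delta at-C.\]
With \eqref{Rb} and \eqref{disc}, this is the stated bound on the density.

\emph{Step 2: Instability.} Apply Proposition \ref{Pecho} to the data \eqref{data}. By \eqref{cj}, $\|\bar h_{in}\|_{\om_x,\om_v}\ls\delta^2\eps$. By \eqref{par} and \eqref{K}, $\varsigma\|p_{in}\|_{\om_x,\om_v}\le e^{C\delta n-n/20}\le\nu$. So the datum has norm at most $\eps$. Since $\sum c_j+\varsigma\le2\eps_1$, the term $4\eps_1|\check\beta|$ dominates the oscillating terms, and $\mu+h_{in}\ge0$.
\end{proof}

For the other two theorems, note that $\fa(H)\le\fa(CH)\le C^{2/3}\fa(H)$ for $C\ge1$. Thus $H^2\fa(H)\sim\eps$ implies $H\sim N$. Also $z_*=N/\fa(N)\gs\nu^{-1/3}$, so $z=z_*$ is allowed in \eqref{H2}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\om_v=\lambda z^s$. If $s\ge\frac13$, apply Theorem \ref{T3}(1) with $\eps=1$ and $\om_x=\lambda\min\{z,1\}$. From now on $s<\frac13$. For $N_0=\eps^{-s/(1-3s)}$ we have
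\begin{equation}\label{bal}
N_0^2\fa(N_0)\sim\eps\iff\fa(N_0)^3\sim\eps^{1/\gamma_0}.
\end{equation}

\emph{Step 1: Stability.} Take $\eps=\eps_*$ and $\om_x=\lambda\min\{z^r,(z/\eps_*)^s\}$. The corresponding norm is bounded by that of $\cG^{r,s}_\lambda$. For $r\ge\frac12$ the two branches meet at $J=\eps_*^{-s/(r-s)}$, and $J^r\le N_0$. Hence
\[\fa(N_0)^3\sim\nu\ \ (r<\tfrac12),\qquad\fa(N_0)^3\sim\nu|\log\nu|^3\ \ (r=\tfrac12),\qquad\fa(N_0)^3\sim\nu J^{2r-1}\ \ (r>\tfrac12).\]
By \eqref{thr}, the relation \eqref{bal} holds in each case, so $N\sim N_0$. Now $\om_x(\eps z)\le\lambda z^s$ and
\[\min\{(\eps z)^{1/3},N_0\}\le(\eps z)^sN_0^{1-3s}=z^s.\]
So \eqref{H1} holds, and Theorem \ref{T3}(1) with $\vartheta=\lambda'/\lambda$ gives part (1).

\emph{Step 2: Instability.} Let $r<1$. Suppose that $\om_x\le\lambda z^r$, and that \eqref{bal} holds for a size $\bar\eps$, with $N_0=\bar\eps^{-s/(1-3s)}$. Take $\eps=L_1\bar\eps$. Then $N\ge cN_0$ with $c$ independent of $L_1\ge1$, and $N\sim N_0$ for fixed $L_1$. At $z=z_*$ we have $(\eps z)^{1/3}=N$ and
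\[\om_v(z_*)/N=\lambda N^{3s-1}\eps^{-s}\ls L_1^{-s},\qquad\om_x(N)+|\log\nu|=o(N).\]
So \eqref{H2} holds for large $L_1$.

For $\om_x=\lambda z^r$ and $r\le\frac12$, the relation \eqref{bal} holds with $\bar\eps=\eps_*$. For $\om_x=\lambda z^r$ and $r>\frac12$ we have $\fa(H)^3\sim\nu H^{2-1/r}$, so it holds with $\bar\eps=\nu^{(1-3s)/(3-s-s/r)}$. Theorem \ref{T3}(2) now gives the first case of part (2), and part (3). For the weight $\om_x$ of Step 1, the relation \eqref{bal} holds with $\bar\eps=\eps_*$. This justifies the setting of Section 7, and Proposition \ref{Pkick} gives the second case of part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\om_x=\om_v=\min\{\lambda z^r,\kappa N_r\}$ with $0<\kappa\le\frac14$. By the definition of $N_r$ we have $\fa(H)\ls N_r^{-2}$, uniformly in $H$ and $\kappa$. For $\kappa=\frac14$ we also have $\fa(N_r)\sim N_r^{-2}$.

For (1), take $\kappa=\frac14$ and $\eps=1$. Then $N\sim N_r$, and \eqref{H1} holds because $r\ge\frac13$. Since $\|g+g'\|_{\om_x,\om_v}\le c+e^{-N_r/2}$, Theorem \ref{T3}(1) applies.

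For (2), take $\eps$ to be a small multiple of $\min\{c_1,1\}$. Then $N\gs\eps^{1/2}N_r$ uniformly in $\kappa$, so \eqref{H2} holds at $z=z_*$ for small $\kappa$. Let $h_{in}$ be the datum of Theorem \ref{T3}(2), and define $Z$ by $\lambda Z^r=\kappa N_r$. Let $g$ be a smooth Fourier cutoff of $h_{in}$ to $|k|,|\xi|\le Z$, which leaves the region $|k|,|\xi|\le Z/2$ unchanged. Then $\|g\|_{\cG^{r,r}_\lambda}\ls\eps$ and $\|h_{in}-g\|_{H^\sigma_m}\ls\eps e^{-\kappa N_r/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bsup} J. Bedrossian, \emph{Suppression of plasma echoes and Landau damping in Sobolev spaces by weak collisions in a Vlasov-Fokker-Planck equation}, Ann. PDE 3 (2017), article 19.

\bibitem{Becho} J. Bedrossian, \emph{Nonlinear echoes and Landau damping with insufficient regularity}, Tunis. J. Math. 3 (2021), 121--205.

\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot, \emph{Landau damping: paraproducts and Gevrey regularity}, Ann. PDE 2 (2016), article 4.

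\bibitem{BZZ} J. Bedrossian, W. Zhao and R. Zi, \emph{Landau damping, collisionless limit, and stability threshold for the Vlasov-Poisson equation with nonlinear Fokker-Planck collisions}, Comm. Math. Phys. 406 (2025), article 166.

\bibitem{BK} Yu. A. Brudnyi and N. Ya. Krugljak, \emph{Interpolation functors and interpolation spaces I}, North-Holland, 1991.

\bibitem{CLT} S. Chaturvedi, J. Luk and T. T. Nguyen, \emph{The Vlasov-Poisson-Landau system in the weakly collisional regime}, J. Amer. Math. Soc. 36 (2023), 1103--1189.

\bibitem{DM} Y. Deng and N. Masmoudi, \emph{Long-time instability of the Couette flow in low Gevrey spaces}, Comm. Pure Appl. Math. 76 (2023).

\bibitem{GW} Th. Gallay and C. E. Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier-Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. 163 (2002), 209--258.

\bibitem{GNR} E. Grenier, T. T. Nguyen and I. Rodnianski, \emph{Landau damping for analytic and Gevrey data}, arXiv:2004.05979.

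\bibitem{GS} Y. Guo and W. A. Strauss, \emph{Nonlinear instability of double-humped equilibria}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 339--352.

\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, \emph{Nonlinear Landau damping and wave operators in sharp Gevrey spaces}, arXiv:2405.04473.

\bibitem{Luo} Y. Luo, \emph{Weak collision effect on nonlinear Landau damping for the Vlasov-Poisson-Fokker-Planck system}, arXiv:2401.05601.

\bibitem{Luo2} Y. Luo, \emph{Eventual collisional relaxation after large echo-driven amplification in a weakly collisional Vlasov-Poisson-Fokker-Planck system}, arXiv:2611.16761.

\bibitem{MV} C. Mouhot and C. Villani, \emph{On Landau damping}, Acta Math. 207 (2011), 29--201.

\bibitem{ZZlow} W. Zhao and R. Zi, \emph{Optimal stability threshold in lower regularity spaces for the Vlasov-Poisson-Fokker-Planck equations}, arXiv:2603.29204.

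\bibitem{ZZ} W. Zhao and R. Zi, \emph{Stability of plasma echo growth and the sharp Sobolev stability threshold for the Vlasov-Poisson-Landau equation}, arXiv:2611.20080.

\bibitem{Zil} C. Zillinger, \emph{On echo chains in Landau damping: self-similar solutions and Gevrey 3 as a linear stability threshold}, arXiv:2001.00513.

\end{thebibliography}

\end{document}
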